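\documentclass{amsart}
\usepackage[a4paper,width={16cm},left=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^N_+}
\newcommand{\Cone}{\mathcal{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dive}{div}
\allowdisplaybreaks

\title[A short proof of unique continuation from conical points]{A short proof of local asymptotics and unique continuation at conical boundary points for fractional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Luca, Felli and Vita on the leading term of solutions to fractional equations with a Hardy potential at a conical boundary point. Comparison with one explicit competitor shows that a solution has finite vanishing order. One application of Plancherel's theorem then produces the leading term. No approximation of the domain, boundary regularity theory, Pohozaev identity or compactness of blow-ups is needed. The proof also gives a rate of convergence, and applies to every cone bounded by a continuous graph.
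\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns solutions of fractional elliptic equations near a boundary point at which the domain is a cone, with a Hardy potential centred at the vertex. De Luca, Felli and Vita \cite{DFV25} found the leading term of every non-trivial solution at such a point, and deduced strong unique continuation. Our purpose is to prove their results in a simpler way.

Garofalo and Lin \cite{GL86} made Almgren's frequency function \cite{Alm} a tool for unique continuation. For fractional equations, Fall and Felli \cite{FF14} applied it to the Caffarelli--Silvestre extension \cite{CS07}, and returned to the nonlocal problem by classifying the blow-up limits. Carleman estimates give a second route at interior points, see \cite{Rul15} and the recent preprint \cite{Pra26}.

At boundary points, the scheme of \cite{FF14} was carried out in \cite{DFV22} for $C^{1,1}$ domains, in \cite{DFV25} for cones, and in \cite{DFS23,DFV26} for spectral fractional Laplacians. It starts from a Pohozaev identity or inequality, whose derivation by integration by parts requires regular solutions. For cones, this regularity is obtained in \cite{DFV25} by smoothing the vertex, thickening the Dirichlet region, cutting off the potential, and passing to the limit in a sequence of auxiliary problems. We know of no other proof for cones.

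Let $N\geq2$ and $s\in(0,1)$. Let $g:\R^{N-1}\to\R$ be continuous and positively $1$-homogeneous, and set
\[
\Cone=\{(x',x_N)\in\R^{N-1}\times\R: x_N<g(x')\},\qquad \omega=\Cone\cap\mathbb S^{N-1}.
\]
We write $z=(x,t)$ for points of $\R^{N+1}_+=\R^N\times(0,\infty)$. The balls of radius $r$ about the origin in $\R^{N+1}$ and $\R^N$ are $B_r$ and $B_r'$. We put $B_r^+=B_r\cap\R^{N+1}_+$, $\partial^+B_r^+=\partial B_r\cap\R^{N+1}_+$ and $\Sp=\partial^+B_1^+$. Given an open set $\Omega\subset\R^N$ with $\Omega\cap B_1'=\Cone\cap B_1'$, we study
\begin{equation}\label{eq:frac}
(-\Delta)^su-\frac{\lambda}{|x|^{2s}}u=hu\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega.
\end{equation}
Weak solutions belong to $\mathcal D^{s,2}(\R^N)$, the completion of $C_c^\infty(\R^N)$ for the norm $\|u\|_{\mathcal D^{s,2}}=\||\xi|^s\widehat u\|_{L^2}$, and the equation is tested against $C_c^\infty(\Omega)$. Throughout, we assume that
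\begin{equation}\label{eq:hyp}
h\in W^{1,p}(\Omega)\ \text{ for some }p>\frac N{2s},\qquad
\lambda<\Lambda:=\inf_{\phi\in C_c^\infty(\Cone)\setminus\{0\}}\frac{\|\phi\|_{\mathcal D^{s,2}}^2}{\int_\Cone|x|^{-2s}\phi^2\,dx},
\end{equation}
and we use the positive constants
\[
\nu=\frac{N-2s}2,\qquad \delta=2s-\frac Np,\qquad 2^*=\frac{2N}{N-2s},\qquad \kappa_s=\frac{\Gamma(1-s)}{2^{2s-1}\Gamma(s)}.
\]
Near the origin, the extension turns \eqref{eq:frac} into
\begin{equation}\label{eq:ext}
\begin{cases}
\dive(t^{1-2s}\nabla U)=0&\text{in }B_1^+,\\
-\lim_{t\to0^+}t^{1-2s}\partial_tU=\kappa_s\big(h+\lambda|x|^{-2s}\big)\Tr U&\text{on }\Cone\cap B_1',\\
\Tr U=0&\text{on }B_1'\setminus\Cone,
\end{cases}
\end{equation}
where $\Tr$ is the trace on $\{t=0\}$. A weak solution of \eqref{eq:ext} is an element $U$ of
\[
\mathcal H=\{W\in H^1(B_1^+,t^{1-2s}):\Tr W=0\text{ a.e. in }B_1'\setminus\Cone\}
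\]
such that, for all $W\in\mathcal T:=C_c^\infty(B_1^+\cup(\Cone\cap B_1'))$,
\begin{equation}\label{eq:weak}
\int_{B_1^+}t^{1-2s}\nabla U\cdot\nabla W\,dz=\kappa_s\int_{\Cone\cap B_1'}\Big(h+\frac\lambda{|x|^{2s}}\Big)\Tr U\Tr W\,dx.
\end{equation}
Its Almgren frequency is
\begin{equation}\label{eq:freq}
\mathcal N(r)=\frac{r\Big(\int_{B_r^+}t^{1-2s}|\nabla U|^2\,dz-\kappa_s\int_{\Cone\cap B_r'}\big(h+\lambda|x|^{-2s}\big)|\Tr U|^2\,dx\Big)}{\int_{\partial^+B_r^+}t^{1-2s}U^2\,dS}.
\end{equation}

The possible leading terms come from an eigenvalue problem on the half-sphere. Let $L=L^2(\Sp,\theta_{N+1}^{1-2s})$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and let
\[
V_\omega=\{\psi\in H^1(\Sp,\theta_{N+1}^{1-2s}):\Tr\psi=0\text{ a.e. in }\mathbb S^{N-1}\setminus\omega\}.
\]
We look for $\mu\in\R$ and $\psi\in V_\omega\setminus\{0\}$ with
\begin{equation}\label{eq:eig}
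\int_{\Sp}\theta_{N+1}^{1-2s}\nabla_{\mathbb S^N}\psi\cdot\nabla_{\mathbb S^N}\phi\,dS-\kappa_s\lambda\int_\omega\Tr\psi\Tr\phi\,dS'=\mu\langle\psi,\phi\rangle\quad\text{for all }\phi\in V_\omega.
\end{equation}
By Proposition \ref{p:eig}, the eigenvalues, repeated by multiplicity, form a sequence $-\nu^2<\mu_1\leq\mu_2\leq\cdots\to\infty$. We fix any orthonormal basis $\{\psi_j\}_{j\geq1}$ of $L$ made of corresponding eigenfunctions, and put
\[
\sigma_j=\sqrt{\nu^2+\mu_j},\qquad\gamma_j=\sigma_j-\nu.
\]
For a solution $U$ of \eqref{eq:ext} and $r\in(0,1)$, let
\[
\varphi_j(r)=\langle U(r\,\cdot),\psi_j\rangle,\qquad
\Upsilon_j(r)=\kappa_s\int_{\Cone\cap B_r'}h(x)\Tr U(x)\Tr\psi_j\Big(\frac x{|x|}\Big)\,dx.
\]
The next two theorems are Theorems 1.1 and 1.2 of \cite{DFV25}. Two small additions come with our proof: the rate in \eqref{eq:main}, and the removal of the assumption that $g$ is $C^{1,1}$ on $\mathbb S^{N-2}$.

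\begin{theorem}\label{t:ext}
Let $U\not\equiv0$ be a weak solution of \eqref{eq:ext}. Then $\mathcal N(r)$ is defined for small $r$, the limit $\gamma=\lim_{r\to0^+}\mathcal N(r)$ exists, and the set $J=\{j:\gamma_j=\gamma\}$ is not empty. Write $J=\{j_0,\dots,j_0+m-1\}$. There are real numbers $\beta_j$, $j\in J$, not all zero, such that
\begin{equation}\label{eq:main}
\bigg\|\frac{U(\tau z)}{\tau^\gamma}-|z|^\gamma\sum_{j\in J}\beta_j\psi_j\Big(\frac z{|z|}\Big)\bigg\|_{H^1(B_1^+,t^{1-2s})}=O(\tau^\eta)\quad\text{as }\tau\to0^+
\end{equation}
whenever $0<\eta<\min\{\delta,\gamma_{j_0+m}-\gamma\}$. For all $j\in J$ and $R\in(0,1)$,
\begin{equation}\label{eq:beta}
\beta_j=\frac{\varphi_j(R)}{R^\gamma}+\frac{N+\gamma-2s}{N+2\gamma-2s}\int_0^Rr^{-N-1+2s-\gamma}\Upsilon_j(r)\,dr
+\frac{\gamma R^{-N+2s-2\gamma}}{N+2\gamma-2s}\int_0^Rr^{\gamma-1}\Upsilon_j(r)\,dr.
\end{equation}
\end{theorem}

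The proof has two steps, both written in the variable $y=-\log|z|$. This is the Emden--Fowler transformation, which Felli and Ferrero \cite{FFe14} used together with a frequency function and a blow-up argument for local equations.

The first step shows that $U$ has finite vanishing order. In a small half-ball, $U$ minimizes the energy among functions with its boundary values. We shrink $U$ slightly and fill the thin shell left empty with a homogeneous function. Since $\Cone$ is dilation invariant, the result is an admissible competitor however rough $\partial\Cone$ is, and comparing the two energies bounds the frequency. This replaces Section 3 of \cite{DFV25}. The idea of obtaining monotonicity from deformations of a minimizer is Almgren's \cite{Alm}, and our competitor merges his inner and outer variations. Comparison with homogeneous extensions is familiar from the work of Weiss \cite{Wei99}; see \cite{JP} for an Almgren-type formula deduced from Weiss-type ones.

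The second step passes directly from finite vanishing order to \eqref{eq:main}. It is the classical method of exponential weights of Agmon and Nirenberg \cite{AN63}, Pazy \cite{Paz67} and Kondrat'ev \cite{Kon67}; we prove the simple case that we need. It replaces the doubling estimates, the compactness and classification of blow-ups, and the non-degeneracy argument in Section 4 of \cite{DFV25}. The value of $\lim\mathcal N$ is read off at the end. As in \cite{FF14,DFV25}, formula \eqref{eq:beta} comes from the ordinary differential equation for a Fourier coefficient.

Taking traces gives the result for the nonlocal problem.

\begin{theorem}\label{t:frac}
Let $u\not\equiv0$ be a weak solution of \eqref{eq:frac}. Then, for some $j_0\geq1$ and some eigenfunction $Y$ of \eqref{eq:eig} with eigenvalue $\mu_{j_0}$,
\[
\tau^{-\gamma_{j_0}}u(\tau x)\to|x|^{\gamma_{j_0}}\Tr Y\Big(\frac x{|x|}\Big)\quad\text{in }H^s(B_1')\text{ as }\tau\to0^+.
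\]
\end{theorem}

Strong unique continuation follows as in \cite{DFV25}.

\begin{corollary}\label{c:ucp}
\emph{(i)} A weak solution $U$ of \eqref{eq:ext} with $U(z)=O(|z|^k)$ as $z\to0$, for all $k\in\mathbb N$, vanishes in $B_1^+$.

\emph{(ii)} A weak solution $u$ of \eqref{eq:frac} with $u(x)=O(|x|^k)$ as $x\to0$, for all $k\in\mathbb N$, vanishes in $\R^N$.
\end{corollary}

\subsection*{Structure of the paper}
Section \ref{s:prelim} rewrites the problem on a half-cylinder. Section \ref{s:mono} contains the comparison argument. In Section \ref{s:asym} we find the leading term and prove the results stated above. No result of \cite{DFV25} is used.

\section{Preliminaries}\label{s:prelim}

For a symmetric bilinear form $a$ we abbreviate $a(\psi,\psi)$ to $a(\psi)$. The letters $C,c$ denote positive constants which do not depend on the parameters $y$, $T$, $\e$ and $j$ below.

\subsection{Standard facts}
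Solutions of $\dive(t^{1-2s}\nabla U)=0$ are real analytic in $\{t>0\}$, because the equation is elliptic with analytic coefficients there. Besides this, the proofs of the two theorems use the following facts, none of which involves the cone.
\begin{enumerate}
\item[(F1)] The space $C^\infty(\overline{B_1^+})$ is dense in $H^1(B_1^+,t^{1-2s})$ (reflect evenly, dilate and mollify, using that $|t|^{1-2s}$ is an $A_2$ weight; see \cite{Kil94}). The trace is bounded from $H^1(B_1^+,t^{1-2s})$ to $H^s(B_1')$, and hence to $L^{2^*}(B_1')$ \cite[Proposition 2.1]{JLX14}.
\item[(F2)] The space $H^1(\Sp,\theta_{N+1}^{1-2s})$ is compactly embedded in $L$ \cite[Theorem 19.7]{OK90}, and has a bounded trace in $L^2(\mathbb S^{N-1})$ \cite[Lemma 2.2]{FF14}.
\item[(F3)] (The extension \cite{CS07}.) Every $W\in C_c^\infty(\overline{\R^{N+1}_+})$ satisfies $\kappa_s\|\Tr W\|_{\mathcal D^{s,2}}^2\leq\int_{\R^{N+1}_+} t^{1-2s}|\nabla W|^2\,dz$. Every $u\in\mathcal D^{s,2}(\R^N)$ is the trace of a function $U$, lying in $H^1(B_R^+,t^{1-2s})$ for all $R$, such that $\int_{\R^{N+1}_+} t^{1-2s}\nabla U\cdot\nabla W\,dz=\kappa_s(u,\Tr W)_{\mathcal D^{s,2}}$ for all such $W$.
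\end{enumerate}

\subsection{Cylindrical variables}
The \emph{transform} of a function $W$ on $B_1^+$ is
\[
w(y)(\theta)=e^{-\nu y}W(e^{-y}\theta),\qquad y>0,\ \theta\in\Sp.
\]
From now on, a prime on a function means $d/dy$. For $T\geq0$, let
\[
X_T=L^2(T,\infty;V_\omega)\cap H^1(T,\infty;L),\qquad\Sigma_T=(T,\infty)\times\omega.
\]
Elements of $X_T$ are continuous maps from $[T,\infty)$ to $L$. We also set
\[
a_0(\psi,\phi)=\int_{\Sp}\theta_{N+1}^{1-2s}\big(\nabla_{\mathbb S^N}\psi\cdot\nabla_{\mathbb S^N}\phi+\nu^2\psi\phi\big)\,dS,\qquad
a(\psi,\phi)=a_0(\psi,\phi)-\kappa_s\lambda\int_\omega\Tr\psi\Tr\phi\,dS'.
\]

\begin{lemma}\label{l:transform}
The transform is an isomorphism of $\mathcal H$ onto $X_0$, and $\|\Tr w\|_{L^{2^*}(\Sigma_0)}=\|\Tr W\|_{L^{2^*}(B_1')}$. For $r=e^{-T}\leq1$,
\begin{gather}
\frac1r\int_{\partial^+B_r^+}t^{1-2s}W^2\,dS=\|w(T)\|^2,\label{eq:height}\\
\int_{B_r^+}t^{1-2s}|\nabla W|^2\,dz+\nu\|w(T)\|^2=\int_T^\infty\big(\|w'\|^2+a_0(w)\big)\,dy.\label{eq:energy}
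\end{gather}
\end{lemma}

\begin{proof}
Let $W\in C^\infty(\overline{B_1^+})$. Polar coordinates give \eqref{eq:height}, and turn the first integral in \eqref{eq:energy} into $\int_T^\infty(\|w'+\nu w\|^2+\|\nabla_{\mathbb S^N}w\|^2)\,dy$. Expanding the square gives \eqref{eq:energy}. For $r=1$, the left side of \eqref{eq:energy} is comparable to $\|W\|^2_{H^1(B_1^+,t^{1-2s})}$, by the divergence theorem for the field $t^{1-2s}W^2z$.

By (F1), the identities extend to $H^1(B_1^+,t^{1-2s})$, which is therefore mapped isomorphically onto a closed subspace of $L^2(0,\infty;H^1(\Sp,\theta_{N+1}^{1-2s}))\cap H^1(0,\infty;L)$. This subspace contains all functions that vanish for large $y$, so it is the whole space. Finally, $\Tr w(y)(\theta')=e^{-\nu y}\Tr W(e^{-y}\theta')$. Hence $\mathcal H$ corresponds to $X_0$, and the $L^{2^*}$ norms agree because $2^*\nu=N$.
\end{proof}

The next lemma is the only place where we use that $\partial\Cone$ is a graph.

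\begin{lemma}\label{l:density}
The transforms of the functions in $\mathcal T$ are dense in $\{w\in X_0:w(0)=0\}$.
\end{lemma}

\begin{proof}
After a small translation in $y$, we may assume that $w$ is the transform of some $W\in\mathcal H$ which vanishes near $\partial B_1$. Since $\overline\Cone-\e e_N\subset\Cone$ for $\e>0$, after a small translation in $x_N$ we may also assume that $\Tr W$ has compact support in $\Cone\cap B_1'$. Choose $\chi\in\mathcal T$ equal to $1$ on this support. By (F1), $\chi W$ is a limit of functions in $\mathcal T$. The remainder $Z=(1-\chi)W$ has zero trace, so
\[
Z(x,t)^2\leq\frac{t^{2s}}{2s}\int_0^t\tau^{1-2s}|\partial_tZ(x,\tau)|^2\,d\tau,\qquad\text{whence}\qquad
\lim_{\e\to0^+}\frac1{\e^2}\int_{\{t<\e\}}t^{1-2s}Z^2\,dz=0.
\]
Cutting $Z$ off at height $\e$ and mollifying thus approximates it by functions in $C_c^\infty(B_1^+)$.
\end{proof}

\subsection{Spherical eigenvalues}

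\begin{proposition}\label{p:eig}
The form $a$ is an equivalent scalar product on $V_\omega$. There are numbers $0<\sigma_1\leq\sigma_2\leq\cdots\to\infty$ and an orthonormal basis $\{\psi_j\}\subset V_\omega$ of $L$ such that $a(\psi_j,\phi)=\sigma_j^2\langle\psi_j,\phi\rangle$ for all $\phi\in V_\omega$. The eigenvalues of \eqref{eq:eig} are $\mu_j=\sigma_j^2-\nu^2$.
\end{proposition}

\begin{proof}
Let $w$ be the transform of $W\in\mathcal T$. By the definition of $\Lambda$, (F3) and \eqref{eq:energy},
\[
\kappa_s\Lambda\int_{\Sigma_0}|\Tr w|^2\,dy\,dS'=\kappa_s\Lambda\int_\Cone\frac{|\Tr W|^2}{|x|^{2s}}\,dx\leq\int_0^\infty\big(\|w'\|^2+a_0(w)\big)\,dy.
\]
By Lemma \ref{l:density}, we may take $w(y)=\chi(\e y)\psi$ with $\psi\in V_\omega$ and $0\not\equiv\chi\in C_c^\infty(0,\infty)$. Letting $\e\to0^+$ gives $\kappa_s\Lambda\int_\omega|\Tr\psi|^2\,dS'\leq a_0(\psi)$. Hence $a\geq(1-\lambda/\Lambda)a_0$ if $\lambda>0$, and clearly $a\geq a_0$ if $\lambda\leq0$. By (F2), $a\leq Ca_0$ and the dense embedding $V_\omega\subset L$ is compact. The rest is the spectral theorem.
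\end{proof}

Writing $w_j=\langle w,\psi_j\rangle$, we equip $X_T$ with the norm
\begin{equation}\label{eq:norm}
\|w\|_{X_T}^2=\int_T^\infty\big(\|w'\|^2+a(w)\big)\,dy=\sum_j\int_T^\infty\big((w_j')^2+\sigma_j^2w_j^2\big)\,dy.
\end{equation}
For $w\in X_T$ and $\psi\in V_\omega$,
\begin{equation}\label{eq:sob}
\|w(T)\|+\|\Tr w\|_{L^{2^*}(\Sigma_T)}\leq C\|w\|_{X_T},\qquad\|\Tr\psi\|_{L^{2^*}(\omega)}\leq Ca(\psi)^{1/2}.
\end{equation}
Indeed, the first inequality holds for $T=0$ by Lemma \ref{l:transform} and (F1), and it is translation invariant. The second is the case $T=0$, $w=e^{-y}\psi$.

\subsection{Weak solutions on the cylinder}
The potential $h$ gives rise to the forms
\[
b_y(\psi,\phi)=\int_\omega q(y,\theta')\Tr\psi\Tr\phi\,dS',\qquad q(y,\theta')=\kappa_se^{-2sy}h(e^{-y}\theta').
\]

\begin{lemma}\label{l:pot}
For $\psi,\phi\in V_\omega$, the function $y\mapsto b_y(\psi,\phi)$ is continuous and
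\begin{equation}\label{eq:b1}
|b_y(\psi,\phi)|\leq Ce^{-\delta y}a(\psi)^{1/2}a(\phi)^{1/2}.
\end{equation}
For $T\geq0$, $\e>0$ and $w\in X_T$,
\begin{equation}\label{eq:b2}
\bigg|\int_T^\infty(b_{y+\e}-b_y)(w(y))\,dy\bigg|\leq C\e e^{-\delta T}\|w\|_{X_T}^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=N/(2s)$, so that $1/\ell+2/2^*=1$. With $r=e^{-T}$, a change of variables and H\"older's inequality give
\[
\|q\|_{L^\ell(\Sigma_T)}+\|q'\|_{L^\ell(\Sigma_T)}=\kappa_s\|h\|_{L^\ell(\Cone\cap B_r')}+\kappa_s\|2sh+x\cdot\nabla h\|_{L^\ell(\Cone\cap B_r')}\leq Ce^{-\delta T}.
\]
By the one-dimensional Sobolev embedding, $q$ is continuous with values in $L^\ell(\omega)$, and $\|q(T)\|_{L^\ell(\omega)}\leq Ce^{-\delta T}$. Moreover, $\|q(\cdot+\e)-q\|_{L^\ell(\Sigma_T)}\leq\e\|q'\|_{L^\ell(\Sigma_T)}$. Now apply H\"older's inequality and \eqref{eq:sob}.
\end{proof}

From now on, $U\not\equiv0$ is a weak solution of \eqref{eq:ext} and $v\in X_0$ is its transform. Consider the bounded symmetric form
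\[
E_T(w,\tilde w)=\int_T^\infty\big(\langle w',\tilde w'\rangle+a(w,\tilde w)-b_y(w,\tilde w)\big)\,dy
\]
on $X_T$. By the polarized form of \eqref{eq:energy} and Lemma \ref{l:density}, equation \eqref{eq:weak} becomes
\begin{equation}\label{eq:cyl}
E_0(v,w)=0\quad\text{for all }w\in X_0\text{ with }w(0)=0.
\end{equation}

\section{Comparison argument and Almgren-type monotonicity formula}\label{s:mono}

Define the absolutely continuous functions
\[
D(T)=E_T(v),\qquad H(T)=\|v(T)\|^2.
\]
By \eqref{eq:b1}, there is $T_0>0$ such that
\begin{equation}\label{eq:coer}
E_T(w)\geq\tfrac12\|w\|_{X_T}^2\quad\text{for all }T\geq T_0\text{ and }w\in X_T.
\end{equation}

\begin{lemma}\label{l:min}
\emph{(i)} If $T\geq T_0$, $w\in X_T$ and $w(T)=v(T)$, then $E_T(w)\geq D(T)$.

\emph{(ii)} The functions $D$ and $H$ are positive on $[T_0,\infty)$.

\emph{(iii)} Almost everywhere, $H'=2\langle v',v\rangle=-2D$.
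\end{lemma}

\begin{proof}
(i) Testing \eqref{eq:cyl} with $w-v$, extended by zero, gives $E_T(w)=E_T(v)+E_T(w-v)\geq E_T(v)$.

(ii) If $D(T)\leq0$, then $U$ vanishes in a half-ball by \eqref{eq:coer}, and so $U\equiv0$ by analyticity. Thus $D(T)>0$. If $H(T)=0$, then (i) with $w=0$ gives $D(T)\leq0$.

(iii) Testing \eqref{eq:cyl} with $\chi v$, where $\chi\in C_c^\infty(0,\infty)$, gives $\int_0^\infty(\chi'\langle v',v\rangle-\chi D')\,dy=0$. Hence $\langle v',v\rangle+D$ is a.e. constant. The constant is zero, because $\langle v',v\rangle$ is integrable and $D$ tends to zero at infinity.
\end{proof}

In view of \eqref{eq:height} and \eqref{eq:energy}, the frequency \eqref{eq:freq} is therefore defined for $r\leq e^{-T_0}$, and
\begin{equation}\label{eq:ND}
\mathcal N(e^{-T})=\frac{D(T)}{H(T)}-\nu.
\end{equation}

\begin{proposition}\label{p:mono}
For a.e. $T>T_0$,
\begin{equation}\label{eq:mono}
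\Big(\log\frac DH\Big)'(T)\leq Ce^{-\delta T}.
\end{equation}
Consequently, there is $M>0$ such that $\|v\|_{X_T}\geq ce^{-MT}$ for all $T\geq T_0$.
\end{proposition}

\begin{proof}
For a.e. $T>T_0$, the function $\psi=v(T)$ belongs to $V_\omega$, Lemma \ref{l:min}(iii) holds at $T$, and
\begin{equation}\label{eq:Dprime}
-D'(T)=\|v'(T)\|^2+a(\psi)-b_T(\psi).
\end{equation}
Fix such a $T$, write $D,H$ for $D(T),H(T)$, and let $k=D/H$. For $\e>0$, consider the competitor
\[
w_\e(y)=\begin{cases}
e^{-k(y-T)}\psi&\text{if }T\leq y\leq T+\e,\\
e^{-k\e}\,v(y-\e)&\text{if }y\geq T+\e.
\end{cases}
\]
It belongs to $X_T$, and $w_\e(T)=v(T)$. By Lemma \ref{l:min}(i), Lemma \ref{l:pot} and \eqref{eq:coer},
\begin{align*}
D\leq E_T(w_\e)&=\int_T^{T+\e}e^{-2k(y-T)}\big(k^2H+a(\psi)-b_y(\psi)\big)\,dy
+e^{-2k\e}\Big(D-\int_T^\infty(b_{y+\e}-b_y)(v(y))\,dy\Big)\\
&\leq D+\e\big(k^2H+a(\psi)-b_T(\psi)-2kD+Ce^{-\delta T}D\big)+o(\e)
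\end{align*}
as $\e\to0^+$. The coefficient of $\e$ must be nonnegative, that is,
\[
a(\psi)-b_T(\psi)\geq\frac{D^2}H-Ce^{-\delta T}D.
\]
Since $D=-\langle v'(T),\psi\rangle$, we also have $\|v'(T)\|^2\geq D^2/H$. Inserting both inequalities in \eqref{eq:Dprime} and dividing by $D$, we get
\[
\frac{D'}D\leq-\frac{2D}H+Ce^{-\delta T}=\frac{H'}H+Ce^{-\delta T},
\]
which is \eqref{eq:mono}. Its right side is integrable, so $D/H\leq M$ on $[T_0,\infty)$ for some $M$. Then $H'=-2D\geq-2MH$, and $H(T)\geq ce^{-2MT}$. The last claim follows from \eqref{eq:sob}.
\end{proof}

\section{Fourier decomposition and local asymptotics}\label{s:asym}

By Proposition \ref{p:mono}, the decay rate
\[
\sigma=\sup\{\alpha\in\R:\|v\|_{X_T}=O(e^{-\alpha T})\text{ as }T\to\infty\}
\]
is finite, and clearly $\sigma\geq0$. Since $\sigma_j\to\infty$, there are numbers $\alpha$ such that
\begin{equation}\label{eq:alpha}
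\sigma<\alpha<\sigma+\delta\qquad\text{and}\qquad\text{no $\sigma_j$ lies in }(\sigma,\alpha].
\end{equation}
Let $v_j=\langle v,\psi_j\rangle$ and $f_j(y)=b_y(v(y),\psi_j)$. Testing \eqref{eq:cyl} with $\chi(y)\psi_j$, $\chi\in C_c^\infty(0,\infty)$, we find
\begin{equation}\label{eq:ode}
-v_j''+\sigma_j^2v_j=f_j\quad\text{in }(0,\infty).
\end{equation}
The right sides of these equations decay faster than $v$. We show that they can be removed by a correction which also decays faster than $v$.

\begin{proposition}\label{p:lead}
The set $J=\{j:\sigma_j=\sigma\}$ is not empty, and there is $Y=\sum_{j\in J}\beta_j\psi_j\neq0$ such that, for every $\alpha$ as in \eqref{eq:alpha},
\begin{equation}\label{eq:lead}
\|v-e^{-\sigma y}Y\|_{X_T}=O(e^{-\alpha T})\quad\text{as }T\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
The functions $\psi_j/\sigma_j$ are orthonormal for $a$. Hence \eqref{eq:b1} and Bessel's inequality give $\sum_j\sigma_j^{-2}f_j(y)^2\leq Ce^{-2\delta y}a(v(y))$. Let $F_j=e^{\alpha y}f_j$, extended by zero to $y<0$. Then
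\begin{equation}\label{eq:F}
\sum_j\sigma_j^{-2}\|F_j\|_{L^2(\R)}^2\leq C\int_0^\infty e^{2(\alpha-\delta)y}a(v)\,dy\leq C\sum_{n=0}^\infty e^{2(\alpha-\delta)n}\|v\|_{X_n}^2<\infty,
\end{equation}
because $\alpha-\delta<\sigma$. Since $\inf_j|1-\alpha/\sigma_j|>0$, we have
\[
|\sigma_j^2-(i\xi-\alpha)^2|=|\sigma_j+\alpha-i\xi|\,|\sigma_j-\alpha+i\xi|\geq c(\sigma_j^2+\xi^2)\quad\text{for all }\xi\in\R\text{ and }j\geq1.
\]
Define real functions $\zeta_j$ on $\R$ through their Fourier transforms, $\widehat\zeta_j=\widehat F_j/(\sigma_j^2-(i\xi-\alpha)^2)$. Then $e^{-\alpha y}\zeta_j$ solves \eqref{eq:ode}, and by Plancherel's theorem
\[
\int_\R\big((\zeta_j')^2+\sigma_j^2\zeta_j^2\big)\,dy\leq C\sigma_j^{-2}\|F_j\|_{L^2(\R)}^2.
\]
By \eqref{eq:norm} and \eqref{eq:F}, $\sum_j\zeta_j\psi_j\in X_0$. Therefore $w=e^{-\alpha y}\sum_j\zeta_j\psi_j$ satisfies $\|w\|_{X_T}\leq Ce^{-\alpha T}$ for $T\geq0$.

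The $j$-th coefficient of $v-w$ lies in $L^2(0,\infty)$ and solves the homogeneous version of \eqref{eq:ode}. So it equals $\beta_je^{-\sigma_jy}$ for some $\beta_j\in\R$, and
\[
\|v-w\|_{X_T}^2=\sum_j\sigma_j\beta_j^2e^{-2\sigma_jT}\quad\text{for all }T\geq0.
\]
The left side is $O(e^{-2\tilde\alpha T})$ for every $\tilde\alpha<\sigma$, so $\beta_j=0$ when $\sigma_j<\sigma$. The terms with $\sigma_j>\sigma$ have $\sigma_j>\alpha$, so their sum is at most $e^{-2\alpha T}\|v-w\|_{X_0}^2$. This proves \eqref{eq:lead} with $Y=\sum_{j\in J}\beta_j\psi_j$, an empty sum being zero.

If $Y$ were zero, \eqref{eq:lead} would contradict the definition of $\sigma$, since $\alpha>\sigma$. Thus $Y\neq0$ and $J\neq\emptyset$. Finally, $Y=\lim_{T\to\infty}e^{\sigma T}v(T)$ in $L$ by \eqref{eq:sob}, so $Y$ does not depend on $\alpha$.
\end{proof}

It remains to return to the original variables.

\begin{proof}[Proof of Theorem \ref{t:ext}]
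Let $J$, $Y$ and $\alpha$ be as in Proposition \ref{p:lead}, and put $\gamma=\sigma-\nu$, so that $J=\{j:\gamma_j=\gamma\}$. We have $\|e^{-\sigma y}Y\|_{X_T}^2=\sigma\|Y\|^2e^{-2\sigma T}$, and $D(T)=(1+O(e^{-\delta T}))\|v\|_{X_T}^2$ by \eqref{eq:b1}. Hence \eqref{eq:lead} and \eqref{eq:sob} give
\[
e^{2\sigma T}D(T)\to\sigma\|Y\|^2,\qquad e^{2\sigma T}H(T)\to\|Y\|^2\qquad\text{as }T\to\infty.
\]
By \eqref{eq:ND}, $\mathcal N(r)\to\gamma$ as $r\to0^+$.

For $\tau=e^{-T}$, the transform of $\tau^{-\gamma}U(\tau z)-|z|^\gamma Y(z/|z|)$ is $e^{\sigma T}v(y+T)-e^{-\sigma y}Y$. Its norm in $X_0$ is $e^{\sigma T}\|v-e^{-\sigma y}Y\|_{X_T}=O(\tau^{\alpha-\sigma})$. Taking $\alpha=\sigma+\eta$, we obtain \eqref{eq:main} from Lemma \ref{l:transform}.

To prove \eqref{eq:beta}, fix $j\in J$. The function $\rho=v_j-\beta_je^{-\sigma y}$ solves $-\rho''+\sigma^2\rho=f_j$. By \eqref{eq:lead} and \eqref{eq:F}, the $L^2(y,\infty)$ norms of $\rho$, $\rho'$ and $f_j$, and hence that of $\rho''$, are $O(e^{-\alpha y})$. So $\rho$ and $\rho'$ are $O(e^{-\alpha y})$ pointwise. Let $R=e^{-T}\in(0,1)$. We multiply the equation by $\sinh(\sigma(y-T))/\sigma$ and integrate by parts over $(T,\infty)$. The left side gives $-\rho(T)$, because $\alpha>\sigma$. Thus
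\[
\beta_j=e^{\sigma T}v_j(T)+\frac1{2\sigma}\int_T^\infty\big(e^{\sigma y}-e^{2\sigma T-\sigma y}\big)f_j(y)\,dy.
\]
In polar coordinates, $G(y):=\Upsilon_j(e^{-y})=\int_y^\infty e^{-\nu\tilde y}f_j(\tilde y)\,d\tilde y$, which is $O(e^{-(\alpha+\nu)y})$. Substituting $f_j=-e^{\nu y}G'$ and integrating by parts once more, we get
\[
\beta_j=e^{\sigma T}v_j(T)+\frac{\sigma+\nu}{2\sigma}\int_T^\infty e^{(\sigma+\nu)y}G(y)\,dy+\frac{\gamma e^{2\sigma T}}{2\sigma}\int_T^\infty e^{-\gamma y}G(y)\,dy.
\]
With $r=e^{-y}$ this is \eqref{eq:beta}, since $e^{\sigma T}v_j(T)=R^{-\gamma}\varphi_j(R)$, $\sigma+\nu=N+\gamma-2s$ and $2\sigma=N+2\gamma-2s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:frac}]
By (F3), the extension $U$ of $u$ is a weak solution of \eqref{eq:ext}. It is analytic in $\R^{N+1}_+$ and its trace is not zero, so $U\not\equiv0$ in $B_1^+$. Apply Theorem \ref{t:ext} and take traces in \eqref{eq:main}, using (F1).
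\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ucp}]
If a solution vanishes to infinite order, its rescalings in Theorem \ref{t:ext} or \ref{t:frac} tend to zero uniformly. This proves (i), and it proves (ii) once we know that $\Tr Y\not\equiv0$. For this last point we use uniqueness for the Cauchy problem \cite[Proposition 2.2]{Rul15}: a finite-energy weak solution of $\dive(t^{1-2s}\nabla\Psi)=0$ in a half-ball, whose trace and weighted normal derivative both vanish on the flat boundary, is zero. If $\Tr Y\equiv0$, then by \eqref{eq:eig} this applies to $\Psi(z)=|z|^{\gamma_{j_0}}Y(z/|z|)$ in a small half-ball centred at a point of $\Cone$. By analyticity $\Psi\equiv0$, which contradicts $Y\neq0$.
\end{proof}

\end{document}
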